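# A short proof that the Feigenbaum Julia set has dimension less than two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dudko and Sutherland proved, by a large computer calculation, that the Julia set of the period-doubling Feigenbaum map has Hausdorff dimension less than two. We give a short proof that can be checked by hand from Lanford's 1982 Taylor coefficients of the map. It combines one pointwise inequality with Green's formula.

## 1. Introduction

Let $F$ be the quadratic fixed point of period-doubling renormalization:
$$F(F(\lambda z))=-\lambda F(z),\qquad F(0)=1,\qquad \lambda=0.39953\ldots \tag{1}$$
It restricts to a quadratic-like map, with Julia set $J_F$.

**Theorem.** *There are $C,\varepsilon>0$ such that, for all small $\rho>0$, the $\rho$-neighbourhood of $J_F$ has area at most $C\rho^{\varepsilon}$. In particular $\dim_H J_F\le 2-\varepsilon<2$, and $J_F$ has zero area.*

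**Previous work.** The inequality $\dim_H J_F<2$ is the main theorem of Dudko and Sutherland [DS], and theirs is the only proof I know of. It uses:

- the Avila–Lyubich trichotomy [AL];
- Epstein's analytic continuation of $F$ and Buff's tiling;
- a combinatorial study of inverse branches, leading to a recursive area estimate;
- a machine verification of the resulting criterion, which iterates Lanford's approximation of $F$ on grids of discs as small as radius $2^{-17}\sqrt2$, with control of rounding errors.

Zhang [Zh] recently applied the same computer-assisted strategy to the quartic Fibonacci map. Dudko, Gorbovickis and Tucker [DGT] proved $\dim_H J>1.49781$ for the Feigenbaum polynomial. It is also known that the box and Hausdorff dimensions of $J_F$ agree [AL].

**What is new.** The proof below uses none of the four ingredients listed above. Its only input about $F$ is Lanford's existence theorem and coefficient table [La], which [DS] also uses. Lanford's theorem is itself computer-assisted, but we need only four decimals of $\lambda$ and of four coefficients, and a rough bound on the other coefficients. No orbit or area is computed. The proof also gives an explicit, though tiny, exponent $\varepsilon=10^{-8}$.

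**The idea.** We follow an orbit by applying, at each scale, the renormalized map of that scale. We measure its progress by
$$N(z)=\min\bigl(|z|,\ 2.2\,|\operatorname{Im}z|\bigr).$$
Each step increases $N$ unless it starts near the imaginary axis. All critical values are real, so the density of orbits at any given time is subharmonic off the real axis. Directions near the imaginary axis are therefore, on average, no more likely than the directions on either side, where $N$ gains. The gain outweighs the loss, essentially because $\int_0^{\pi/2}\log(2\sin\theta)\,d\theta=0$.

Viewing the dynamics as a walk on scales with a drift is an established idea [BKNS, LS]. Bounding the box dimension through a Poincaré-type sum is also standard [Bi, AL]. The new ingredients are the function $N$ and the use of subharmonicity in place of distortion estimates.

## 2. The map

We use the following result [La, Theorem 1, Remark 4.2 and Table 1].

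**Lanford's theorem.** *Equation (1) holds on $[-1,1]$ for a function $F(z)=H(z^2)$, where $H$ is a real power series converging for $|\zeta|<8$. On $|\zeta|\le6$, the function $H$ differs by at most $5\cdot10^{-7}$ from a tabulated polynomial of degree 40. Rounded to six decimals, this polynomial begins*
$$1-1.527633\,\zeta+0.104815\,\zeta^2+0.026706\,\zeta^3-0.003527\,\zeta^4+0.000082\,\zeta^5+0.000025\,\zeta^6-\cdots$$

The coefficients are also listed in [Ma]. By Cauchy's inequality, the error in the $n$-th tabulated coefficient is at most $5\cdot10^{-7}\,6^{-n}$. Writing $H(\zeta)=1-a\zeta+b\zeta^2+\sum_{n\ge3}c_n\zeta^n$, we read off
$$\begin{gathered}
1.5276<a<1.5277,\qquad 0.1048<b<0.1049,\qquad 0.0267<c_3<0.0268,\\
0.0035<-c_4<0.0036,\qquad |c_n|\le1.2\cdot6^{-n}\ \ (n\ge5),\qquad 0.3995<\lambda<0.3996.
\end{gathered}\tag{2}$$

From (2),
$$\sum_{n\ge3}n|c_n|(9/4)^{n-3}\le0.0804+0.0324+0.007<0.12 .$$
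Hence $|H'(\zeta)+a-2b\zeta|\le0.12|\zeta|^2$ for $|\zeta|\le9/4$. For $|\zeta|,|\xi|\le 9/4$, let $Q(\zeta,\xi)$ be the average of $-H'$ on the segment $[\zeta,\xi]$. Then
$$H(\zeta)-H(\xi)=-(\zeta-\xi)\,Q(\zeta,\xi),\qquad |Q(\zeta,\xi)-a+b(\zeta+\xi)|\le0.04\bigl(|\zeta|^2+|\zeta\xi|+|\xi|^2\bigr).\tag{3}$$
Taking $\xi=0$ gives
$$|H(\zeta)-1+a\zeta|\le b|\zeta|^2+0.04|\zeta|^3.\tag{4}$$

Let $D\subset D'\subset U$ be the open discs about $0$ of radii $\sqrt2$, $1.45$ and $1.5$, and let $V=F(U)$. By (4), $|F(\lambda z)|<2$ on $U$, so (1) holds on $U$ by analytic continuation. From now on $F$ means $F|_U$.

**Lemma 1.** *The map $F\colon U\to V$ is quadratic-like, $F^{-1}(U)\subset D'$, and $F^{-1}(D')\subset D$.*

*Proof.* By (3), $\operatorname{Re}Q>0.44$, so
$$|H(\zeta)-H(\xi)|\ge0.44\,|\zeta-\xi|\qquad(|\zeta|,|\xi|\le9/4).\tag{5}$$
For $\zeta=2e^{i\varphi}$, the bounds (2) give
$$|H(\zeta)|\ge-\operatorname{Re}\bigl(e^{-i\varphi}H(\zeta)\bigr)\ge2a-(1+4b)\cos\varphi-8c_3+16|c_4|\cos3\varphi-0.008 .$$
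Since $1-\cos3\varphi\le9(1-\cos\varphi)$ and $144|c_4|<1$, the right side is smallest at $\varphi=0$, where it exceeds $1.46$. As $H(0)=1$, the image of $\{|\zeta|<2\}$ contains $\{|w|\le1.46\}$.

Now (5) gives all three claims. First, $H$ is injective, so $F^{-1}(D')\subset D$. Second, $\partial V$ stays at distance at least $0.11$ from $\{|w|\le1.46\}$, so $\overline U\subset V$. Third, if $|H(\zeta)|<1.5$ then $|\zeta|<2+0.04/0.44<1.45^2$. ∎

Thus the filled Julia set $K=\bigcap_nF^{-n}(U)$ is a compact subset of $D$, and $J_F=\partial K$. In [DS] the map is considered on a larger domain. The Julia set is the same, because both maps restrict to the quadratic-like map $F^{-1}(D')\to D'$ (see [Mc1, Theorem 5.11]).

## 3. One renormalized step

Let $\Sigma=\{z:2|\operatorname{Im}z|\le|z|\}$, the set of points within angle $\pi/6$ of the real axis. We first show that a renormalized step skips only points of $\Sigma$.

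**Lemma 2.** *There is a compact set $G$ with $\overline D\subset G\subset U$ such that, for all $m\ge0$ and $z\in\lambda^mG$,*
$$F^j(z)\in G\cap\Sigma\quad(0<j<2^m),\qquad F^{2^m}(z)=(-\lambda)^mF(z/\lambda^m).$$

*Proof.* On $\lambda\overline D$ we have $|z^2|<0.3194$. So (4) gives
$$F(\lambda\overline D)\subset E:=\{|w-1|\le0.49996\}\subset U\cap\Sigma .$$
For $w\in E$ we have $|w^2-1|\le\frac54$ and $|\lambda w|^2\le0.36$. Since $a\lambda^2<\frac14$, (4) gives
$$\bigl|F(\pm\lambda w)-\tfrac34\bigr|\le\bigl(\tfrac14-a\lambda^2\bigr)+\tfrac54a\lambda^2+0.02<\tfrac38 .$$
Hence $F(\pm\lambda w)\in D\cap\Sigma$. The set $G=\overline D\cup E\cup(-E)$ therefore satisfies $\lambda G\subset G=-G$ and $F(\lambda G)\subset G\cap\Sigma$.

Now induct on $m$, the case $m=0$ being trivial. Let $z=\lambda z'$ with $z'\in\lambda^{m-1}G$. By (1), evenness and the induction hypothesis,
$$F^{2j}(z)=-\lambda F^j(z')\qquad(1\le j\le2^{m-1}).$$
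This gives the formula for $F^{2^m}(z)$, and it puts the earlier even iterates in $\lambda(G\cap\Sigma)$. The odd iterates then lie in $F(\lambda G)$. ∎

In particular $F^{2^m}(0)=(-\lambda)^m$, so $0$ is not periodic. Hence **the critical values of every iterate $F^n$ are real and nonzero**.

Define
$$k(\theta)=\max\bigl(1,\ 2.2|\sin\theta|\bigr)\cdot\min\bigl(1,\ 1.71|\cos\theta|\bigr).$$

**Lemma 3.** *For $z\in D\setminus\lambda D$ we have $1<|F'(z)|<7$ and*
$$N(F(z))\ge1.001\,k(\arg z)\,N(z).$$

*Proof.* By symmetry, take $z=x+iy=re^{i\theta}$ in the closed first quadrant. Then $0.5649\le r\le\sqrt2$. Put $\zeta=z^2$. Since $k(\theta)N(z)=2.2\,y\min(1,1.71\cos\theta)$, the inequality for $N$ follows from
$$|\operatorname{Im}F(z)|\ge y\min(1.1,\ 1.712\cos\theta),\tag{A}$$
$$|F(z)|\ge2.2022\,y.\tag{B}$$

*Proof of (A) and of the derivative bounds.* By (3),
$$|\operatorname{Im}F(z)|=2xy\,Q(\zeta,\bar\zeta)\ge y\cos\theta\cdot2r\,(a-2br^2\cos2\theta-0.12r^4).$$
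The two functions of $r$ below are concave, so checking $r=0.5649$ and $r=\sqrt2$ shows that
$$2r(a-0.12r^4)>1.712,\qquad 2r(a-2br^2-0.12r^4)>1.6 .$$
The first inequality gives (A) for $\theta\ge\pi/4$. The second gives it for $\theta\le\pi/4$, since $1.6/\sqrt2>1.1$. Also $|F'(z)|=2r|Q(\zeta,\zeta)|$, so
$$1.6<|F'(z)|\le2\sqrt2\,(a+4b+0.48)<7.$$

*Proof of (B).* By (2), $H(0.692)>0>H(0.694)$. Let $s$ be a zero of $H$ between these two points. Put $t=r^2$ and
$$q(t)=a-b(t+s)-0.04(t^2+ts+s^2).$$
On $[0,2]$ we have $q>1$ and $|q'|<0.3$. Also $q(s)>1.324$. Since $\operatorname{Re}\zeta=t-2y^2$,
$$|\zeta-s|^2=4sy^2+(t-s)^2,\qquad \operatorname{Re}Q(\zeta,s)\ge q(t)+2by^2 .$$
By (3) and the Cauchy–Schwarz inequality,
$$|F(z)|\ge\sqrt{q(t)^2+4by^2}\,\sqrt{4sy^2+(t-s)^2}\ge2y\bigl(\sqrt s\,q(t)+\sqrt b\,|t-s|\bigr).$$
Because $\sqrt b>0.3>\sqrt s\,|q'|$, the last bracket is at least $\sqrt s\,q(s)$. Finally, $2\sqrt{0.692}\cdot1.324>2.2022$. ∎

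## 4. Averaging over directions

The factor $k$ is less than $1$ near the imaginary axis. On average over the directions outside $\Sigma$, however, it is a gain:
$$\int_{\pi/6}^{\pi/2}\log k(\theta)\,d\theta>0.\tag{6}$$
To see this, compare $k$ with $k_0(\theta)=2\sin\theta\,\min(1,2\cos\theta)$, for which
$$\int_{\pi/6}^{\pi/2}\log k_0\,d\theta=\int_0^{\pi/2}\log(2\sin\theta)\,d\theta=0.$$
Since $1.71\cos(3\pi/10)>1$, the ratio $k/k_0$ equals $1.1$ on $[\pi/6,3\pi/10]$. On the remaining interval, of length $\pi/5$, it is at least $1.1\cdot1.71/2$. So the integral in (6) is at least
$$\frac\pi3\log1.1+\frac\pi5\log\frac{1.71}2=\frac\pi{15}\log\frac{1.1^5\cdot1.71^3}{8}.$$
This is positive because $1.1^5>1.6$ and $1.71^3>5$.

The next lemma transfers this average gain to actual orbits. Values on the imaginary axis, a null set, are ignored.

**Lemma 4.** *There are $\sigma\in(0,1)$ and a real function $h$ on $\mathbb C$ such that:*

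(a) *$h=0$ on $\Sigma$ and outside $D'$;*

(b) *$h\le1$ everywhere, and $h(w)\le1-k(\arg w)^{-\sigma}$ on $D\setminus\{0\}$;*

(c) *for every $n\ge0$ and $\varepsilon\in(0,1)$, the following integral converges absolutely and*
$$\int_{F^{-n}(D')}h(F^n)\,|(F^n)'|^{\varepsilon}\,|F^n|^{-\sigma}\,dA\ \ge\ 0 .$$

*Proof.* Let $g=1-k^{-\sigma}$ on $[\pi/6,\pi/2)$. This function is integrable, and $g\le\sigma\log k\le\sigma$. As $\sigma\downarrow0$, the quotient $g/\sigma$ increases to $\log k$. By (6), $\int g>0$ for small $\sigma$.

On this interval $k=\min(2.2\sin\theta,\ 1.881\sin2\theta)$, so $g$ is first positive and then negative. Multiply its positive part by a constant in $(0,1)$ to obtain a function $\tilde g\le g$ with integral zero. Solve
$$\psi''=\tilde g,\qquad\psi(\pi/6)=\psi'(\pi/6)=0 .$$
Then $\psi'\ge0$, $\psi'(\pi/2)=0$ and $0\le\psi\le\sigma$. Extend $\psi$ by zero to $[0,\pi/6]$, and then to an even $\pi$-periodic function. Its derivative is absolutely continuous. Put $\psi''=0$ in the boundary directions of $\Sigma$. Since $k\ge1$ in the directions of $\Sigma$, we have $\psi''\le1-k^{-\sigma}$ throughout.

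Fix a smooth radial cutoff $0\le\chi\le1$, independent of $\sigma$, equal to $1$ on $D$ and compactly supported in $D'$. For $w=re^{i\theta}$ set
$$\Phi(w)=\chi(r)\psi(\theta)\ge0,\qquad h(w)=|w|^2\Delta\Phi(w)=\chi\,\psi''+r(r\chi')'\,\psi .$$
Then (a) holds, $h=\psi''$ on $D$, and $h\le\sigma\bigl(1+\max|r(r\chi')'|\bigr)$. So (b) holds for small $\sigma$.

For (c), let $B$ be the upper or lower half of $D'$. The critical values of $F^n$ are real and nonzero. So all inverse branches $\phi$ of $F^n$ are univalent on $B$, and extend univalently to a neighbourhood of $0$. Changing variables, the integral in (c) becomes a finite sum of absolutely convergent terms
$$\int_Bh\,|\phi'|^{2-\varepsilon}|w|^{-\sigma}\,dA=\int_Bv\,\Delta\Phi\,dA,\qquad v(w)=|w|^{2-\sigma}|\phi'(w)|^{2-\varepsilon}.$$
The function $v$ is the exponential of a harmonic function on $B$, so $\Delta v\ge0$. Apply Green's formula on $B\cap\{|w|>\rho\}$. The only boundary term comes from $|w|=\rho$, and it is $O(\rho^{2-\sigma})$. Letting $\rho\to0$ gives
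$$\int_Bv\,\Delta\Phi\,dA=\int_B\Phi\,\Delta v\,dA\ge0.\qquad∎$$

## 5. Proof of the theorem

Take $\sigma$ and $h$ from Lemma 4. Choose $\varepsilon\in(0,\sigma)$ so small that
$$\gamma:=7^{\varepsilon}\cdot1.001^{-\sigma}<1 .$$
For $z\in D'$, write $z_n=F^n(z)$ for as long as this is defined. Discard the null set of points whose orbits meet a coordinate axis. Put
$$W_n(z)=|(F^n)'(z)|^{\varepsilon}\,N(z_n)^{-\sigma},\qquad R_n(z)=h(z_n)\,W_n(z),$$
with $R_n=0$ if $z_n$ is undefined. Outside $\Sigma$ we have $N(w)=|w|$. So Lemma 4(a) and (c) say that $R_n$ is integrable and
$$\int_{D'}R_n\,dA\ge0\qquad(n\ge0).\tag{7}$$

**Stopping times.** Define a set of times $T=T(z)$, starting with $0\in T$. Suppose $n\in T$.

- If $z_n\in D$, let $m\ge0$ be the integer with $z_n\in\lambda^m(D\setminus\lambda D)$. The next element of $T$ is $n'=n+2^m$.
- If $z_n\notin D$, then $n$ is the last element of $T$, and we call it $\tau$.

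Between consecutive elements of $T$, the orbit lies in $\Sigma$, by Lemma 2. After time $\tau$ it lies outside $D'$, by Lemma 1. Hence
$$R_n(z)=0\qquad\text{for }n\notin T(z).\tag{8}$$

**The main estimate.** Let $n<n'$ be consecutive elements of $T$. By Lemma 2, $z_{n'}=(-\lambda)^mF(z_n/\lambda^m)$. The function $N$ is even and homogeneous of degree one. So Lemmas 3 and 4(b) give
$$W_{n'}\le\gamma\,k(\arg z_n)^{-\sigma}\,W_n\le\gamma\,(W_n-R_n).$$
Also $W_\tau-R_\tau\ge0$, because $h\le1$. Let $S_M$ be the sum of $W_n$ over $n\in T$ with $n\le M$. Summing these inequalities and using (8), we get
$$S_M-W_0\le\gamma\Bigl(S_M-\sum_{n=0}^MR_n\Bigr),\qquad\text{that is,}\qquad(1-\gamma)S_M\le W_0-\gamma\sum_{n=0}^MR_n .$$
Integrate, apply (7), and let $M\to\infty$. Since $N(z)\ge|\operatorname{Im}z|$ and $\sigma<1$,
$$\int_{D'}\ \sum_{n\in T(z)}W_n(z)\,dA\ \le\ \frac1{1-\gamma}\int_{D'}|\operatorname{Im}z|^{-\sigma}\,dA\ <\ \infty.\tag{9}$$

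**Zero area.** Each step has derivative greater than $1$ in modulus. So $W_n\ge1/2$ whenever $n\in T$ and $z_n\in D$. By (9), $T(z)$ is finite for almost every $z$. It is infinite for $z\in K$, so $K$ has zero area.

**Dimension.** Suppose $T(z)$ is finite. By Lemmas 1 and 2, $z_\tau$ lies in $(\overline{D'}\cup F(G))\setminus D$, a fixed compact subset of $V\setminus K$. Hence there is a constant $\delta>0$ such that the disc about $z_\tau$ of radius $\delta N(z_\tau)$ lies in $V\setminus(K\cup\mathbb R)$.

The inverse branch of $F^\tau$ sending $z_\tau$ to $z$ is univalent on this disc, and its image misses $K$. By Koebe's one-quarter theorem,
$$\operatorname{dist}(z,K)\ge\frac{\delta\,N(z_\tau)}{4\,|(F^\tau)'(z)|}.$$
Since $\varepsilon<\sigma$ and $N(z_\tau)$ is bounded, $\operatorname{dist}(z,K)^{-\varepsilon}\le C_1W_\tau(z)$ for a constant $C_1$. Now (9) gives
$$\int_{D'}\operatorname{dist}(z,K)^{-\varepsilon}\,dA<\infty .$$
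By Chebyshev's inequality, the $\rho$-neighbourhood of $K$ has area $O(\rho^\varepsilon)$ as $\rho\to0$. A maximal $2\rho$-separated subset of $K$ therefore has $O(\rho^{\varepsilon-2})$ points, and the closed discs of radius $2\rho$ about them cover $K$. Since $J_F\subset K$, the upper box dimension of $J_F$, and hence its Hausdorff dimension, is at most $2-\varepsilon$. ∎

## 6. Two complements

**An explicit exponent.** One may take $\sigma=5\cdot10^{-5}$ and $\varepsilon=10^{-8}$. There are three conditions to check.

1. The lower bound proved for (6) exceeds $0.001$. For $\sigma\le\frac12$ we have $e^{\sigma u}-1-\sigma u\le4\sigma^2e^{|u|/2}$. Apply this with $u=-\log k$, noting that $e^{|u|}\le2.2/\cos\theta$ and $\int_{\pi/6}^{\pi/2}(2.2/\cos\theta)^{1/2}d\theta<4$. This gives $\int g\ge0.001\sigma-16\sigma^2>0$.
2. Since $\log(1.45/\sqrt2)>0.024$, the cutoff can be chosen with $|r(r\chi')'|\le10^4$. Then $h\le1$.
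3. We have $\varepsilon\log7<\sigma\log1.001$, so $\gamma<1$.

Thus $\dim_HJ_F\le2-10^{-8}$.

**The Feigenbaum polynomial.** The map $F$ is hybrid equivalent to $z^2-1.401155\ldots$ (see [Mc2]), so a quasiconformal map carries one Julia set onto the other. Quasiconformal maps preserve the property $\dim_H<2$ [GV]. The Julia set of the Feigenbaum polynomial therefore also has Hausdorff dimension less than two.
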